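# The spectrum, extension and BV-calculus problems for AC(σ) operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an $AC(\sigma)$ operator $T$ on a separable reflexive Banach space which has no $AC(\sigma(T))$ calculus and no $BV(\sigma)$ calculus. The same example shows that an absolutely continuous function on a compact plane set need not extend to a larger one. This disproves a conjecture of Ashton and Doust and answers two of their questions. We also prove that every $BV$ function extends to the plane, that the conjecture holds for compact operators, and that on a reflexive space a $BV$ calculus exists on every neighbourhood of $\sigma$.

## 1. Introduction

Ashton and Doust [1, 2] introduced $AC(\sigma)$ operators as Banach space analogues of normal operators whose spectral expansions may converge only conditionally. We use the definitions in the form given in [5].

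Let $S=[z_0,\dots,z_n]$ be a list in $\sigma\subset\mathbb C=\mathbb R^2$. For a line $\ell$, count the components of the set of times at which the polygonal path through $S$ lies on $\ell$. Let $\operatorname{vf}(S)$ be the maximum of this count over all lines. Put
$$\operatorname{var}(f,\sigma)=\sup_S\frac{\sum_i|f(z_i)-f(z_{i-1})|}{\operatorname{vf}(S)},\qquad \|f\|_\sigma=\sup_\sigma|f|+\operatorname{var}(f,\sigma).$$
This norm defines the Banach algebra $BV(\sigma)$. For compact $\sigma$, $AC(\sigma)$ is the closure in it of the polynomials in $x,y$. A *calculus* for $T\in\mathcal L(X)$ is a bounded unital homomorphism into $\mathcal L(X)$ taking $z$ to $T$. An *$AC(\sigma)$ operator* is an operator with an $AC(\sigma)$ calculus.

Three basic problems were posed in [2].

1. **The spectrum conjecture.** Is every $AC(\sigma)$ operator an $AC(\sigma(T))$ operator?
2. **The extension problem.** If $\sigma_1\subset\sigma$, does every function in $AC(\sigma_1)$ extend to a function in $AC(\sigma)$?
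3. **The BV-calculus problem.** Does a weakly compact $AC(\sigma)$ calculus, in particular one on a reflexive space, extend to $BV(\sigma)$?

All three answers are positive for subsets of $\mathbb R$. The best previous results in the plane that I know of are the following. Doust and Stoneham [6] solved Problem 2 for sets built from finitely many polygonal regions and suitably arranged convex curves, and applied this to Problem 1. They record both problems as open, the second even for a disc. Al-shakarchi and Doust [4, Theorem 5.1] solved Problem 3 on reflexive spaces for polygonally inscribed curves homeomorphic to a circle, and record the general case as open.

We settle all three problems.

**Theorem A.** *There are compact sets $K\subset\sigma_1\subset\sigma$, with $\sigma\setminus K$ countable, and an $AC(\sigma)$ operator $T$ on a separable reflexive space, with $\sigma(T)\subset K$, such that:*

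1. *$T$ has no $AC(\sigma_1)$ calculus, and hence no $AC(\sigma(T))$ calculus;*
2. *the restriction map $AC(\sigma)\to AC(\sigma_1)$ is not onto;*
3. *$T$ has no $BV(\sigma)$ calculus.*

The starting point is a dual description of the variation. Let $\mathcal H$ be the closure of the set of indicators of half-planes in the compact space $\{0,1\}^{\mathbb C}$. For a positive Radon measure $\mu$ on $\mathcal H$, put $d_\mu(z,z')=\int|H(z)-H(z')|\,d\mu(H)$.

**Theorem B.** *For every nonempty $\sigma\subset\mathbb C$ and every $f\in BV(\sigma)$,*
$$\operatorname{var}(f,\sigma)=\min\{\|\mu\|:\ |f(z)-f(z')|\le d_\mu(z,z')\text{ for all }z,z'\in\sigma\}.$$
*Every real $f\in BV(\sigma)$ extends to the whole plane with the same norm.*

It also gives positive results.

**Theorem C.**

1. *Let $K$ be compact. Suppose that $K$ has Lebesgue-null projections in two directions, or is convex with nonempty interior. Then every function in $AC(K)$ extends to an $AC$ function on any larger compact set, and every $AC(\sigma)$ operator with $\sigma(T)\subset K$ is an $AC(K)$ operator. In particular, the spectrum conjecture holds for compact operators on every Banach space.*
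2. *Let $\psi$ be an $AC(\sigma)$ calculus on a reflexive space, and let $\sigma'$ be a compact neighbourhood of $\sigma$. There is a $BV(\sigma')$ calculus $\Psi$ with $\|\Psi\|\le\|\psi\|$ and $\Psi(f)=\psi(f|_\sigma)$ for $f\in AC(\sigma')$.*

Section 6 answers the closing question of [3].

Several ideas are borrowed. The $d_\mu$ are Crofton pseudometrics, as in Busemann's approach to Hilbert's fourth problem. The duality is related to the reweighting method for crossing numbers [7], and the extension formula is McShane's. Our control of a random measure on all lines follows the spatially independent martingales of [11]. The passage from a weakly almost periodic functional to a reflexive representation is Young's [13].

*Conventions.* "Smooth" means $C^\infty$ on the plane. $E^s$ is the open $s$-neighbourhood of $E$, and $\langle E\rangle$ is the set of lines meeting $E$.

## 2. Variation and measures on lines

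A *network* in $\sigma$ is a finite family of pairs $z_i,z_i'\in\sigma$ with weights $c_i\ge0$. Its *crossing number* is
$$\operatorname{cr}=\max_{H\in\mathcal H}\sum_ic_i|H(z_i)-H(z_i')|.$$
On a finite set, each $H\in\mathcal H$ agrees with a half-plane whose boundary misses that set.

**Lemma 1.** *$\operatorname{var}(f,\sigma)$ is the supremum of $\sum c_i|f(z_i)-f(z_i')|$ over networks in $\sigma$ with $\operatorname{cr}\le1$.*

*Proof.* The consecutive pairs of a list $S$, with unit weights, form a network with $\operatorname{cr}\le\operatorname{vf}(S)$. This gives one inequality.

For the other, by approximation and homogeneity it suffices to consider integer weights. Form a list which traverses the $i$th pair back and forth, $2nc_i$ times in all, for each $i$ in turn. Up to a bounded error, that pair contributes $2nc_i$ to the count for $\ell$ if $\ell$ strictly separates it. It contributes $nc_i$ if exactly one end is on $\ell$, and $0$ otherwise. Adding the crossing sums of the two open half-planes bounded by $\ell$ gives $\operatorname{vf}\le2n\operatorname{cr}+O(1)$. Let $n\to\infty$. ∎

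*Proof of Theorem B.* If $d_\mu$ dominates $f$, Lemma 1 gives $\operatorname{var}(f,\sigma)\le\|\mu\|$.

Conversely, put $v=\operatorname{var}(f,\sigma)$. As the network varies, the functions
$$H\mapsto\sum_ic_i\bigl(v|H(z_i)-H(z_i')|-|f(z_i)-f(z_i')|\bigr)$$
form a convex cone in $C(\mathcal H,\mathbb R)$. By Lemma 1, this cone misses the open cone of strictly negative functions. Hahn–Banach gives a probability measure $\mu_0$ which is nonnegative on it. Take $\mu=v\mu_0$.

For real $f$, the function $z\mapsto\inf_{z'\in\sigma}(f(z')+d_\mu(z,z'))$, truncated at $\pm\sup|f|$, extends $f$ and is dominated by $d_\mu$. ∎

We shall often use the easy half in the following form. If the $\pi_i$ are real linear functionals and the $F_i$ are continuous and increasing, then
$$|f(z)-f(z')|\le\sum_i|F_i(\pi_iz)-F_i(\pi_iz')|\ \text{ on }\sigma\quad\Longrightarrow\quad\operatorname{var}(f,\sigma)\le\sum_i\operatorname{osc}_\sigma(F_i\circ\pi_i).\tag{1}$$
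A further term $\varepsilon|z-z'|$ in the hypothesis adds at most $2\varepsilon\operatorname{diam}\sigma$ to the conclusion. In particular, smooth functions belong to $AC(\sigma)$, by $C^1$ approximation.

**Lemma 2.** *Let $\sigma$ lie in a closed disc $\Omega$.*

1. *For $f\in BV(\sigma)$ there is a measure $\mu$ on the compact space $\langle\Omega\rangle$, of mass at most $\operatorname{var}(f,\sigma)$, such that $|f(z)-f(z')|\le\mu\langle[z,z']\rangle$ on $\sigma$.*
2. *For any finite measure $\mu$ on lines and any $\varepsilon>0$, the set $\{z:\mu\langle\{z\}\rangle\ge\varepsilon\}$ lies in finitely many lines.*

*Proof.* (1) Theorem B gives such a measure for each finite subset of $\sigma$. Take a weak* cluster point, and use that $\langle[z,z']\rangle$ is closed.

(2) Remove finitely many lines so that the remaining atoms have total mass less than $\varepsilon/2$. The lines through any remaining point of the set carry nonatomic mass at least $\varepsilon/2$. Two points lie on only one common line, so there are finitely many such points. ∎

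Thus a $BV$ function on the plane is continuous off countably many lines. It is therefore measurable and can be mollified. Mollification does not increase its norm.

## 3. Proof of Theorem A

In Sections 3 and 4, $\Omega$ is the closed disc of radius $2$ about $0$. Fix unit vectors $e_g$ such that each member of a countable dense subset of the circle, including $(0,1)$, occurs infinitely often.

A *probe of generation $g$* is a segment from a *base* $z$ to a *tip* $z+r_ge_g$. Given a set $K$ and a family of probes, let $\sigma$ consist of $K$ and the ends of all the probes. Let $\sigma_1$ consist of $K$ and the ends of the probes with $e_g=(0,1)$.

The following proposition is proved in Section 4.

**Proposition 3.** *There are a totally disconnected compact set $K$, a nonzero finite positive measure $\nu$ on $K$, a continuous injection $V:K\to\mathbb R$, and finitely many probes of each generation $g\ge g_0$, such that $\sigma$ lies in the unit disc and the following hold.*

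**(a)** *The ends of the probes are distinct, lie outside $K$, and accumulate only on $K$. Also $r_g\to0$. A tip of generation $g$ is at distance at least $2^gr_g$ from every other point of $\sigma$ except its base.*

**(b)** *There is a bounded function $\beta$, with $\beta(s)\to0$ as $s\to0$, such that for smooth $f$ and every open strip $S$ of width $s$ parallel to a unit vector $e$,*
$$\int_S|\partial_ef|\,d\nu\le\beta(s)\operatorname{var}(f,\sigma).$$
*Moreover, $\int|\partial_yf|\,d\nu\le C\operatorname{var}(f,\sigma_1)$.*

**(c)** *For every clopen $U\subset K$, line $\ell$ and $\varepsilon>0$, there is $s>0$ such that*
$$\Bigl|\int_U(\partial_xf+V\partial_yf)\,d\nu\Bigr|\le\varepsilon\|f\|_K$$
*for all smooth $f$ vanishing on $K\setminus\ell^s$.*

**(d)** *There are real smooth $f_k$ with $\partial_yf_k=1$ and $|\nabla f_k|\le2$ near $K$, and $u_k\in BV(\sigma)$ with $\|u_k\|_\sigma\to0$. They satisfy $u_k=f_k$ on $K$, and $u_k=f_k(\text{base})$ at both ends of every probe of generation at least $k$.*

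Put $\mathcal A=AC(\sigma)$ and, for smooth $f$,
$$\varphi(f)=\int\partial_yf\,d\nu.$$
By (b), $\varphi$ extends to $\mathcal A$ with $|\varphi(f)|\le C\|f\|_{\sigma_1}$. Note that $\varphi(f_k)=\nu(K)>0$ for all $k$.

**Lemma 4.** *Let $\gamma(s)$ be the supremum of $|\varphi(f)|$ over smooth $f$ with $\|f\|_\sigma\le1$ which vanish on $\Omega$ outside a strip of width $s$. Then $\gamma(s)\to0$ as $s\to0$.*

*Proof.* By compactness of $\langle\Omega\rangle$, it suffices to treat the strips $\ell^s$ about a fixed line $\ell$, with direction $e$. Fix $\varepsilon>0$.

At most one $z\in K$ has $(1,V(z))$ parallel to $e$. If there is one, enclose it in a clopen set $U$ lying in a vertical strip so thin that $\beta<\varepsilon$. Otherwise take $U=\emptyset$.

On $K\setminus U$ write $(0,1)=ae+b\,(1,V)$, with $a,b$ continuous. Choose a locally constant $b'$ with $|b-b'|<\varepsilon$. By (b), which also gives $\int|\nabla f|\,d\nu\le C$,
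$$|\varphi(f)|\le C\varepsilon+\|a\|_\infty\beta(2s)+\Bigl|\int_{K\setminus U}b'(\partial_xf+V\partial_yf)\,d\nu\Bigr|.$$
By (b) and (c), the last two terms tend to $0$ with $s$, uniformly in $f$. ∎

Write $(f\xi)(f')=\xi(ff')$ for $\xi\in\mathcal A^*$ and $f,f'\in\mathcal A$.

**Lemma 5.** *The set $O=\{f\varphi:f\in\mathcal A,\ \|f\|_\sigma\le1\}$ is relatively weakly compact in $\mathcal A^*$.*

*Proof.* We use Grothendieck's double limit criterion [10]. By density and linearity it suffices to consider $a_{kj}=\varphi(F_kG_j)$, where $F_k,G_j$ are real, smooth and of norm at most $1$. We must show that the two iterated limits agree when both exist.

Pass to subsequences such that the functions converge on a countable dense subset of $\sigma$, and their measures from Lemma 2 converge weak*. Let $\mu$ be the sum of the two limit measures. Fix $0<\varepsilon<1$, and choose a finite union $Z$ of lines $\ell_i$ off which $\mu\langle\{z\}\rangle<\varepsilon/3$.

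Each $z\in\sigma\setminus Z$ is the centre of a closed disc $E$ with $\mu\langle E\rangle<\varepsilon/3$. For large indices, $F_k$ and $G_j$ oscillate by less than $\varepsilon/3$ on $E\cap\sigma$. By compactness, for each $s>0$ the functions $u=F_k-F_{k'}$ and $v=G_j-G_{j'}$ are bounded by $\varepsilon$ on $\sigma\setminus Z^s$ once all four indices are large.

Let $\kappa:\mathbb R\to[-2\varepsilon,2\varepsilon]$ be smooth, $1$-Lipschitz, and equal to the identity on $[-\varepsilon,\varepsilon]$. Write $uv=\kappa(u)\kappa(v)+w$. The first term has norm $O(\varepsilon)$. The second has bounded norm and vanishes on $\sigma\setminus Z^s$.

Take smooth cutoffs $\chi_i$ of norm at most $3$, equal to $1$ on $\ell_i^s$ and $0$ off $\ell_i^{2s}$. On $\sigma$ we have $w=\sum_iw\chi_i\prod_{i'<i}(1-\chi_{i'})$, so $|\varphi(w)|\le C_Z\gamma(4s)$. Choosing first $\varepsilon$ and then $s$ small, we obtain
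$$a_{kj}-a_{k'j}-a_{kj'}+a_{k'j'}\to0$$
as all four indices tend to infinity. Letting $j',k',j,k\to\infty$ in that order shows that the iterated limits agree. ∎

### The operator

Let $\|\cdot\|_n$ be the gauge of $2^nO+2^{-n}\operatorname{Ball}(\mathcal A^*)$. By [8] and Lemma 5, the space of $\xi\in\mathcal A^*$ with $\|\xi\|^2=\sum_n\|\xi\|_n^2<\infty$ is reflexive. It contains $O$ as a bounded set and embeds continuously in $\mathcal A^*$. Let $X$ be the closed span of $O$ in this space. Then $X$ is separable and reflexive.

Multiplication by $f$ with $\|f\|_\sigma\le1$ preserves both $O$ and $\operatorname{Ball}(\mathcal A^*)$. So $\psi(f)\xi=f\xi$ is a contractive $AC(\sigma)$ calculus on $X$ for $T=\psi(z)$.

We have $\psi(f)=0$ if $f|_{\sigma_1}=0$, and also if $f$ is smooth and vanishes near $K$. The second fact gives $\sigma(T)\subset K$. Since $|\varphi(f)|\le C\|\psi(f)\varphi\|$, we also have
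$$\inf_k\|\psi(f_k)\varphi\|>0.\tag{2}$$

Fix smooth unimodal functions $\chi,\tilde\chi:\mathbb R\to[0,1]$, supported in $[-1,1]$ and $[-2,2]$ respectively, with $\sum_j\chi(\cdot-j)=1$ and $\tilde\chi=1$ near $[-1,1]$. Put $\chi_j=\chi(y/s-j)$ and $\tilde\chi_j=\tilde\chi(y/s-j)$. In what follows, $y$ may be replaced by $x$.

For $\xi\in O$, Lemma 4 gives $\max_j\|\tilde\chi_j\xi\|_{\mathcal A^*}\to0$ as $s\to0$. On $O$ we have $\|\cdot\|_n\le\min(2^{-n},2^n\|\cdot\|_{\mathcal A^*})$. Hence $\max_j\|\psi(\tilde\chi_j)\xi\|\to0$ in $X$, and by density this holds for all $\xi\in X$.

For any $S\in\mathcal L(X)$, the sum $S=\sum_jS\psi(\chi_j)\psi(\tilde\chi_j)$ has $O(1/s)$ nonzero terms. Therefore
$$\|S\xi\|\le\varepsilon_\xi(s)\,s^{-1}\max_j\|S\psi(\chi_j)\|,\tag{3}$$
where $\varepsilon_\xi(s)\to0$ as $s\to0$, independently of $S$.

### Uniqueness of the calculus

Let $\psi'$ be any $AC(\sigma)$ calculus for $T$, and let $F,G$ be smooth with disjoint supports. The functions
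$$\psi'\Bigl(\frac F{\lambda-z}\Bigr)\psi(G)\quad(\lambda\notin\operatorname{supp}F),\qquad\psi'(F)\psi\Bigl(\frac G{\lambda-z}\Bigr)\quad(\lambda\notin\operatorname{supp}G)$$
agree where both are defined. They form an entire function vanishing at infinity, which must be zero. Multiplying by $\lambda-T$ gives $\psi'(F)\psi(G)=0$.

Using cutoffs in $y$, it follows that
$$(\psi-\psi')(y)\,\psi(\chi_j)=(\psi-\psi')\bigl((y-js)\tilde\chi_j\bigr)\,\psi(\chi_j).$$
The right side has norm $O(s)$. By (3), $\psi(y)=\psi'(y)$. Likewise $\psi(x)=\psi'(x)$, so $\psi=\psi'$.

### The three conclusions

Let $\mathcal F$ be the space of functions supported on finitely many points of $\sigma\setminus K$. By (a), these are restrictions of smooth functions vanishing near $K$. So $\psi(\mathcal F)=0$.

Let $v_k$ equal $f_k(\text{tip})-f_k(\text{base})$ at each tip, and $0$ elsewhere. Then $f_k=u_k+v_k$ modulo $\mathcal F$. Split $v_k=v_k'+v_k''$, where $v_k'$ retains the generations with $|y(e_g)|\ge1/2$. The other generations have $|x(e_g)|\ge1/2$. We claim that, for cutoffs in $y$,
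$$\operatorname{dist}_{BV(\sigma)}(\chi_jv_k',\mathcal F)\le16s.\tag{4}$$

To see this, delete from $\chi_jv_k'$ all generations below a large $G$, and call the result $w$. Then $|w|\le2r_g$ at tips of generation $g$. If $w$ is nonzero at a tip, both ends of that probe lie in $|y-js|\le2s$, and the increment of $w$ between them is at most $4|\Delta y|$. For every other pair, (a) gives $|w(z)-w(z')|\le4\cdot2^{-G}|z-z'|$. Now (1) gives (4) on letting $G\to\infty$. The same estimate holds for $v_k''$ with cutoffs in $x$.

*Part 1.* Suppose $\psi_1$ is an $AC(\sigma_1)$ calculus for $T$. By uniqueness, $\psi(f)=\psi_1(f|_{\sigma_1})$. Since $v_k=v_k'$ on $\sigma_1$, (4) gives
$$\|\psi(f_k)\psi(\chi_j)\|\le C(s+\|u_k\|_\sigma).$$
Apply (3) with $s=\|u_k\|_\sigma+1/k$. This yields $\psi(f_k)\varphi\to0$, contradicting (2).

*Part 2.* The map $\psi$ annihilates the kernel of the restriction $AC(\sigma)\to AC(\sigma_1)$. If restriction were onto, the open mapping theorem would give an $AC(\sigma_1)$ calculus, contradicting Part 1.

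*Part 3.* Suppose $\Psi$ is a $BV(\sigma)$ calculus for $T$. By uniqueness it extends $\psi$. Then (4) and (3) give $\Psi(v_k')=\Psi(v_k'')=0$. Hence $\psi(f_k)=\Psi(u_k)\to0$, contradicting (2). ∎

## 4. Proof of Proposition 3

At most scales $K$ will look like a nearly horizontal curve. For $\nu$ to have bounded projections, the curve must sometimes branch into parallel curves, and steep pairs of points arise only at those scales. Different parts of $K$ will branch at different scales. Before a part branches, we steer it so that one measure on lines, of small mass and common to all the parts, dominates its steep pairs. Afterwards we steer it off those lines, so that $\nu$ does not concentrate on them.

### 4.1 The construction

A *cell* of slope $V$, width $\delta$ and height $h$ is a translate of $\{|x|\le\delta/2,\ |y-Vx|\le h/2\}$. All slopes will lie in $[0,1/2]$. Each cell has a *weight*, and its *mass* is its weight times its width. We write $\lambda Q$ for the concentric dilate of $Q$.

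The parameters of generation $g$ are
$$m=8^g,\quad n=2^m,\quad B=B_g=2^{n^2},\quad b=B_{g-1},$$
$$q=m+2g+1,\quad N=nq,\quad D=n^{16},\quad t_*=2^{N+1}D.$$
As $g\to\infty$, each of $b$, $2^N$ and $t_*$ is $B^{o(1)}$. Also $(B-2)^D\ge B_{g+1}^{20}$. We take the first generation $g_0$ sufficiently large.

Generation $g$ starts with a finite family $\mathcal Q_g$ of cells with disjoint interiors. They have a common width $\delta$, height $h=b^{-3}\delta$ and weight $\theta\le B^{-20}$. The *core* of $Q\in\mathcal Q_g$ is $(1-2/b)Q$. Put
$$\rho_g=(\theta/h)\sum_{Q\in\mathcal Q_g}1_Q.$$
Initially there is one cell, centred at $0$, of slope $0$, width $1$ and weight $B_{g_0}^{-20}$.

The generation produces cells at times $t=0,\dots,t_*$. These have width $\delta_t=\delta B^{-t-1}$, height $h_t=B^{-3}\delta_t$, and cores $(1-2/B)Q$. The cells at time $t_*$ form $\mathcal Q_{g+1}$. Inductively, $\log(1/h_{t_*})=B^{o(1)}$.

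**Slopes.** List the cells of $\mathcal Q_{g_0}$, then those of $\mathcal Q_{g_0+1}$, and so on, as $Q^{g_0},Q^{g_0+1},\dots$. The cell $Q^g$ exists when generation $g$ starts. During that generation, the descendants of $Q\in\mathcal Q_g$ have the slope of $Q$, increased by $1/B$ if $Q\subset Q^g$. At most $2^g$ slopes occur.

**Waves.** Let $R$ be $1$-periodic, equal to $1$ on $[0,\frac12)$ and $-1$ on $[\frac12,1)$. For $1\le a\le n$ and $1\le i\le q$, put
$$t(a,i)=2^{(i-1)n+a}D,\qquad R_{a,i}(u)=R(u/h_{t(a,i)}),\qquad\pi_a(x,y)=y-(V+aB^{-3})x.$$
Here $V$ is the new slope in the cell under consideration.

**Types.** A *type* is a pair $\tau=(p,J)$, where $1\le p\le m$ and $J$ is one of the $2^p$ consecutive blocks of length $2^{-p}n$ partitioning $\{1,\dots,n\}$. Give it probability $2^{-p}/m$, and put
$$W_{a,p}=(1-R_{a,p+2g+1})\prod_{i\le p+2g}(1+R_{a,i}),\qquad W_\tau=\prod_{a\in J}W_{a,p}\circ\pi_a.$$
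The function $W_\tau$ takes only the values $0$ and $\max W_\tau\le2^N$.

The *steering times* of $\tau$ are the $t(a,i)$ with $a\in J$ and $i\le p+2g+1$. Its *branching times* are the $D$ integers following $t(n,p+2g)$. They end at least $D$ steps before $t(1,p+2g+1)$.

**The first step.** Treat each $Q\in\mathcal Q_g$ independently. Choose a random type, which its descendants inherit throughout the generation. Put $\delta'=(1-4/b)\delta$ and $h'=(1-4/b)h$. Choose independent uniform $x_0\in[-\delta'/2,-\delta'/2+\delta_0]$ and $y_0\in[-h'/2,h'/2]$.

The children of $Q$ form a row of time-$0$ cells of weight $\theta$. Relative to the centre of $Q$, their centres are
$$(x_j,\ Vx_j+y_0),\qquad x_j=x_0+j\delta_0,\quad0\le j<\delta'/\delta_0.$$
Since $B\gg b^4$, these cells and their $\delta_0$-neighbourhoods lie in the core of $Q$. Mark one child uniformly at random. The midpoint of its right side is the base of a probe of length $r=r_g=\delta_0/B^2$.

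**The step from $t$ to $t+1$.** Divide each cell into a $B\times B$ grid. Discard the first and last rows and columns.

- At a branching time, keep all remaining cells, and divide the weight by $B-2$.
- At any other time, keep one cell in each remaining column, chosen uniformly and independently, with unchanged weight. At a steering time $t(a,i)$, choose only among cells on which $R_{a,i}\circ\pi_a$ is identically equal to the sign required by $W_\tau$.

The functional $\pi_a$ varies by at most $(n+1)h_t/B$ on a grid cell. So at a steering time each column offers at least $B/2-2n$ choices.

The final weight is $\theta(B-2)^{-D}\le B_{g+1}^{-20}$, as required for the next generation.

**The limit.** Put $K=\bigcap_g\bigcup\mathcal Q_g$. For every cell $Q$, the set $K\cap Q$ is nonempty, lies in the core of $Q$, and is clopen in $K$. Generation $g$ multiplies the mass in each cell by $(1-4/b)(1-2/B)^{t_*}$, and these factors have a positive product. So $\rho_g\,dx\,dy$ converges weakly to a nonzero measure $\nu$ on $K$.

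The slopes converge uniformly to $V=\sum_gB_g^{-1}1_{Q^g}$, which is continuous on $K$. It is injective, because the listed cells separate points and $\sum_{j>g}B_j^{-1}<B_g^{-1}$.

Both ends of a probe are at horizontal distance at least $\delta_0/(2B)=Br/2$ from the cores of the time-$0$ cells in the same $Q$. All other points of $\sigma$ in the core of $Q$ lie in those smaller cores. This proves (a).

### 4.2 Proof of (d)

This part holds for all outcomes of the random choices.

First, the cores of distinct cells of $\mathcal Q_{g+1}$ are at distance at least $Bh_{t_*}$. Indeed, if their ancestors split at a nonbranching step, the horizontal distance is at least $2\delta_{t_*}/B$. Otherwise they split at a branching time or before generation $g$, and the margins of the earlier cores suffice.

Choose a smooth $f_k$ which, near the core of each $Q\in\mathcal Q_k$, equals
$$y-y_Q-V_Q(x-x_Q).$$
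Here $(x_Q,y_Q)$ is the centre of $Q$ and $V_Q$ its slope. On the core, $|f_k|$ is at most half the height of $Q$. Thus, for points in different cores,
$$|f_k(z)-f_k(z')|\le|z-z'|/B_{k-1}.$$

For generation $g$, let $F_a$ be a primitive of $\prod_{i\le q}(1+R_{a,i})$. This product is nonnegative and periodic. It has mean $1$, as does each subproduct, because successive periods have even integer ratios. Define
$$d_g(z,z')=\frac2{4^gn}\sum_V\sum_{a=1}^n|F_a(\pi_az)-F_a(\pi_az')|,$$
where $V$ runs over the slopes used in generation $g$. The contribution of $d_g$ to the bound in (1) is $O(2^{-g})$.

Let $\sigma^{(k)}$ consist of $K$ and the ends of the probes of generation at least $k$. Take distinct $z,z'\in\sigma^{(k)}$ in the same core of $\mathcal Q_k$, and suppose they are not the two ends of a probe. Let $P$ be the last cell whose core contains both. It is subdivided in some generation $g\ge k$, into children of slope $V$. Put $\Delta x=x(z-z')$ and $\Delta=y(z-z')-V\Delta x$. Then
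$$|f_k(z)-f_k(z')|\le|\Delta|+2|\Delta x|/B_k.$$
We claim that
$$|\Delta|\le d_g(z,z')+6|\Delta x|/B.\tag{5}$$

If $P$ undergoes the first step, then $|\Delta x|\ge\delta_0/(2B)$ and $|\Delta|\le h_0+2r$. If it undergoes a later nonbranching step, at time $t$, then $|\Delta x|\ge2\delta_t/B^2$ and $|\Delta|\le h_t$. Both cases give (5).

Suppose that $P$ has type $(p,J)$ and branches at time $t$. For $a\in J$, steering ensures that $R_{a,i}=1$ on $\pi_a(P)$ for all $i\le p+2g$. The product of the remaining factors of $F_a'$ has mean $1$ and period at most $h_{t+2}$. Therefore
$$|F_a(\pi_az)-F_a(\pi_az')|\ge2^{p+2g}\bigl(|\Delta|-nB^{-3}|\Delta x|-h_{t+2}\bigr).$$
The points lie in the cores of different children, so $2h_{t+2}\le|\Delta|+B^{-3}|\Delta x|$. Summing over the $2^{-p}n$ elements of $J$ gives
$$d_g(z,z')\ge|\Delta|-(2n+1)B^{-3}|\Delta x|.$$
This proves (5).

Define $u_k$ on $\sigma^{(k)}$ as in (d). It has equal values at the two ends of each probe, and it differs from $f_k$ only at tips, by at most $2r_g$. By (a) and the estimates above, every pair in $\sigma^{(k)}$ satisfies
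$$|u_k(z)-u_k(z')|\le C2^{-k}|z-z'|+\sum_{g\ge k}d_g(z,z').$$
By (1), $\|u_k\|_{\sigma^{(k)}}=O(2^{-k})$. Extend $u_k$ to $\sigma$ by Theorem B. This proves (d).

### 4.3 Fixing the random choices

Let $M_g(s)$ be the supremum of the arclength integrals $\int_I\rho_g$ over segments $I$ of length at most $s$. Put $M_g=M_g(\infty)$.

**Lemma 6.** *Given $\mathcal Q_g$, the choices in generation $g$ can be made so that the following hold, with $C$ absolute.*

1. *For all $s$, $M_{g+1}(s)\le M_g(s)+C2^{-g}(1+M_g)$.*
2. *For every segment $I$, making an angle $\alpha$ with $e_g$,*
$$\frac{\theta\delta}r\,\#\{\text{probes of generation }g\text{ meeting }I\}\le3|\sin\alpha|\,M_g(|I|+3r)+\frac{1+M_g}B.$$
3. *For every line $\ell$ and time $t$, the time-$t$ cells having the midpoint of a vertical side within $5\delta_t/B$ of $\ell$ have total weight at most $B^{-1/2}(1+M_g)$.*

*Proof.* **Step 1: averages on segments.** Fix $Q\in\mathcal Q_g$, and let $W$ be the expectation of $W_\tau$ over the type. We show that for every segment $I\subset Q$,
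$$\int_IW\le(1+4\cdot2^{-g})|I|+\delta B^{-1+o(1)}.\tag{6}$$

Let $e$ be the unit direction of $I$, and let $a_0$ minimize $|\pi_a(e)|$. For $a\ne a_0$ we have $|\pi_a(e)|\ge B^{-3}|x(e)|/2$. It follows that these numbers are within a factor $2n+1$ of each other. They are also at least $B^{-3}/8$, as one sees by considering $|x(e)|\ge1/4$ and $|x(e)|<1/4$ separately.

Along $I$, the wave $R_{a,i}\circ\pi_a$ has frequency $|\pi_a(e)|/h_{t(a,i)}$. Call it *special* if $a=a_0$. Every nonspecial frequency is at least $B/\delta$. Say that two waves *resonate* if their frequencies are nonzero and within a factor $B$ of each other.

The times $t(a,i)$ are distinct multiples of $D$, so a resonant pair consists of one special and one nonspecial wave. Two resonant pairs would have time differences within $3$ of each other, and hence equal. But a nonzero difference $2^j-2^{j'}$ determines $(j,j')$. So there is at most one resonant pair.

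If both its members occur in $W_\tau$, bound the factor of the nonspecial member by $2$. Expand the product of the remaining factors. The terms with no nonspecial wave sum to $W_{a_0,p}\circ\pi_{a_0}$ if $a_0\in J$, and to $1$ otherwise.

In any other term, the largest frequency $\omega$ is at least $B/\delta$, and all the others are at most $\omega/B$. The slower waves cut $I$ into at most $1+N(1+2|I|\omega/B)$ intervals of constancy. On each, the fastest wave has integral at most $1/\omega$ in modulus. So the term has integral $O(N\delta/B)$. There are at most $2^N$ terms.

Finally, the functions $W_{a_0,p}$ for $1\le p\le m$ are nonzero on disjoint sets. Hence
$$\sum_{p=1}^m\frac{2^{-p}}m\,2W_{a_0,p}\le\frac{4\cdot4^g}m=4\cdot2^{-g}.$$
This proves (6).

**Step 2: expectations.** Give unselected grid cells weight zero. Condition on the choices up to time $t'$. By the selection rules, a specified time-$t$ grid cell inside a selected time-$t'$ cell has expected weight at most
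$$(1-4n/B)^{-t_*}(\max W_\tau)\,\theta B^{t'-t}\le(1+1/b)(\max W_\tau)\,\theta B^{t'-t}.\tag{7}$$
Take $t'=0$, sum over the $B^{2t}$ relative positions, and average over $x_0,y_0$. Given the type of $Q\in\mathcal Q_g$, the expected mass of its time-$t$ descendants with centre in a set $E$ is then at most
$$(1+O(1/b))(\max W_\tau)(\theta/h)\,|E\cap Q|.\tag{8}$$
The same bound holds with left or right side midpoints in place of centres.

Put $\eta=h_{t_*}/B^2$. We consider three kinds of random variable $Z$.

*(i)* Let $Z=\int_I\rho^*$, where $\rho^*$ is obtained from $\rho_{g+1}$ by dilating each cell by $1+1/B$ and keeping its density. A dilated cell lies in its parent, on which $W_\tau=\max W_\tau$. So by (8), the descendants of $Q$ contribute at most $(1+O(1/b))(\theta/h)1_QW$ to $\mathbb E\rho^*$.

A line meets at most $8M_g/\theta$ cells of $\mathcal Q_g$. Indeed, each such cell has mass at least $\theta h/2$ within distance $2h$ of the line, and that strip has mass at most $4hM_g$. Summing (6) over these cells, and using $\delta/h=B^{o(1)}$, gives
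$$\mathbb EZ\le M_g(|I|)+C2^{-g}M_g.$$

*(ii)* Let $Z$ be $\theta\delta/r$ times the number of probes within $\eta$ of $I$. The base of the probe in $Q$ has probability density at most $2/(\delta h)$. To be counted, it must lie within $\eta$ of $I-[0,r]e_g$. This region has width $r|\sin\alpha|+2\eta$ across $I$, and its chords parallel to $I$ have length at most $|I|+2r$. Hence
$$\mathbb EZ\le2(|\sin\alpha|+2\eta/r)\,M_g(|I|+2r).$$

*(iii)* Let $Z$ be the weight in statement 3, with $6$ in place of $5$. By (8),
$$\mathbb EZ\le C2^N\delta_t^{-1}(\delta_t/B)M_g=B^{-1+o(1)}M_g.$$

**Step 3: concentration.** Each $Z$ is a sum, over the cells at some time $t$, of the weight times a coefficient in $[0,B^4]$. The coefficient vanishes unless the cell is within $\delta_t$ of a fixed line. In case (ii), $t=0$ and the nonzero coefficients equal $\delta/r=B^3$.

By comparing areas, a time-$t'$ cell contains $O(B^{3+t-t'})$ time-$t$ grid cells that close to the line. By (7), its conditional expected contribution to $Z$ is $O(2^N\theta B^7)$.

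Let $Z_{t'}$ be the expectation of $Z$ given the choices up to time $t'$, and put $Z_{-1}=\mathbb EZ$. A parent has at most $B^2$ children, and $\theta\le B^{-20}$. So, given the choices up to time $t'-1$, the variable $Z_{t'}$ is a sum of independent variables in $[0,B^{-10}]$, one for each parent.

We have $e^u\le1+(1+\kappa)u$ for $0\le u\le\kappa\le1$. Thus, for $0\le\lambda\le2B^8$,
$$\mathbb E\bigl(e^{\lambda Z_{t'}}\mid\text{choices up to }t'-1\bigr)\le\exp\bigl((1+2B^{-2})\lambda Z_{t'-1}\bigr).$$
Iterate from $\lambda=B^8$, noting that $(1+2B^{-2})^{t_*+1}\le1+1/B$. Markov's inequality gives
$$\mathbb P\bigl(Z>(1+1/B)\mathbb EZ+1/B\bigr)\le e^{-B^7}.\tag{9}$$

**Step 4: all segments.** Choose $O(\eta^{-4})$ segments such that each $I\subset\Omega$ is approximated by one of them, $I'$, in the following sense. We require $|I|\le|I'|\le|I|+\eta$, that the directions differ by at most $\eta$, and that the unit-speed parametrizations stay within $\eta$ of each other.

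These segments and their lines give $O(t_*\eta^{-4})=\exp(B^{o(1)})$ variables $Z$. So some outcome avoids all the events in (9). For this outcome, the quantities in statements 1–3 for $I$, or its line, are bounded by the enlarged quantities (i)–(iii) for $I'$. Since $M_g(s+\eta)\le M_g(s)+1/B$, the lemma follows. ∎

Make these choices in every generation, and put $M(s)=\sup_gM_g(s)$. Statement 1 shows that $M$ is bounded. It then gives
$$M(s)\le\max_{j\le g}M_j(s)+C2^{-g}$$
for every $g$. Each $\rho_j$ is bounded, so $M(s)\to0$ as $s\to0$.

### 4.4 Proof of (b)

Let $g\to\infty$ along a sequence with $e_g\to e$. Consider the network of probes of generation $g$ with base in $S$, each with weight $\theta\delta/r$.

For large $g$, these probes lie in a strip of width $2s$ parallel to $e_g$. A line at angle $\alpha$ to $e_g$ meets that strip in length at most $2s/|\sin\alpha|$. By Lemma 6(2), the crossing number is at most $\beta(s)+o(1)$, where
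$$\beta(s)=3\sup_{0<u\le1}uM(3s/u).$$
This function is bounded. Splitting the supremum at $u=\sqrt s$ shows that $\beta(s)\to0$.

The measures with mass $\theta\delta$ at each base converge weakly to $\nu$. Since $S$ is open, Lemma 1 gives
$$\int_S|\partial_ef|\,d\nu\le\liminf\sum_{\text{base}\in S}\frac{\theta\delta}r|f(\text{tip})-f(\text{base})|\le\beta(s)\operatorname{var}(f,\sigma).$$
For the last assertion of (b), take $S\supset\Omega$ and use only the generations with $e_g=(0,1)$.

### 4.5 Proof of (c)

For each cell $Q$, choose a leftmost point $z_Q^-$ and a rightmost point $z_Q^+$ of $K\cap Q$. For a time-$t$ cell, these lie in its first and last columns of children. So they are within horizontal distance $3\delta_t/B$ of its sides.

For large $g$, the set $U$ is a union of sets $K\cap Q$ with $Q\in\mathcal Q_g$. Summing over those cells, put
$$\omega_g(f)=\theta\sum_Q\bigl(f(z_Q^+)-f(z_Q^-)\bigr).$$
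Since $z_Q^+-z_Q^-=\delta\bigl((1,V_Q)+O(1/b)\bigr)$, we have $\omega_g(f)\to\int_U(\partial_xf+V\partial_yf)\,d\nu$ for smooth $f$.

Consider how the corresponding weighted sum changes in the step which produces the time-$t$ cells. The children of a parent $P$ form chains $Q_1,\dots,Q_l$, running from left to right. There is one chain at a nonbranching step, and one for each row at a branching step. The weights of the chains add up to the weight of $P$.

For each chain, the change is a weighted sum of increments of $f$ over the pairs
$$(z_P^-,z_{Q_1}^-),\qquad(z_{Q_i}^+,z_{Q_{i+1}}^-),\qquad(z_{Q_l}^+,z_P^+).$$
Both points of each pair are within $5\delta_t/B$ of a side midpoint of a child. Indeed, they lie in a common row or parent of height at most $\delta_t/B^2$. Each side is used at most once.

By Lemma 6(3), the resulting network has crossing number $O(B^{-1/2})$. Summing over $t$ gives
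$$|\omega_{g+1}(f)-\omega_g(f)|\le CB_g^{-1/3}\operatorname{var}(f,K).$$

Now fix a large $g$. Choose $s$ so small that any point $z_Q^\pm$ with $Q\in\mathcal Q_{g+1}$ which lies in $\ell^s$ actually lies on $\ell$. If $f$ vanishes on $K\setminus\ell^s$, Lemma 6(3) with $t=t_*$ gives $|\omega_{g+1}(f)|\le CB_g^{-1/2}\sup_K|f|$. Therefore
$$\Bigl|\int_U(\partial_xf+V\partial_yf)\,d\nu\Bigr|\le C\sum_{j\ge g}B_j^{-1/3}\|f\|_K.$$
This proves (c), and completes the proofs of Proposition 3 and Theorem A. ∎

## 5. Proof of Theorem C

### Part 1

Let $\Omega$ be any closed disc containing $K$ in its interior. Fix a real polynomial $p$ and $\varepsilon>0$. We first find a real smooth $f$ and a compact neighbourhood $U$ of $K$ with
$$\|f-p\|_\Omega<\varepsilon,\qquad\|f\|_U\le\|p\|_K+2\varepsilon.\tag{10}$$

If $K$ is convex, translate so that $0$ is an interior point. Take $f(z)=p(\lambda z)$ and $U=\lambda^{-1}K$, with $\lambda<1$ close to $1$.

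In the other case, affine invariance lets us assume that both coordinate projections of $K$ are null. Choose a smooth $u$ with $u(0)=0$ and $0\le u'\le1$, such that $u'=0$ near both projections and $u'=1$ off a set of small measure. Then $f=p(u(x),u(y))$ satisfies the first inequality of (10), and it is locally constant near $K$. It remains to show that
$$\lim_{s\to0}\operatorname{var}(f,K^s)\le\operatorname{var}(f,K).$$

Take networks in $K^s$ with $\operatorname{cr}\le1$ which nearly attain the variation. Discard the pairs on which $f$ takes equal values. The remaining lengths are bounded below, and $\sum c_i|z_i-z_i'|\le C$, so the total weights are bounded. A subsequence therefore converges weakly to a measure $\omega$ on $K\times K$, and $\int|f(z)-f(z')|\,d\omega$ equals the limit in question.

The pairs separated by an open half-plane have $\omega$-measure at most $1$. This is immediate if the boundary is null for both marginals of $\omega$. It follows in general by taking increasing limits of such half-planes. These sets of pairs form a Vapnik–Chervonenkis class, so empirical measures converge uniformly on them [12]. Sampling from $\omega$ thus gives networks in $K$ with $\operatorname{cr}\le1+o(1)$ whose sums tend to that integral. Lemma 1 now proves (10).

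Extend $f|_U$ by Theorem B, and mollify both $f$ and its extension with the same small kernel. We obtain smooth $\tilde f$ and $F$ with
$$\|\tilde f-p\|_\Omega<\varepsilon,\qquad F=\tilde f\text{ near }K,\qquad\|F\|_\Omega\le\|p\|_K+2\varepsilon.$$
Successive approximation shows that $AC(\Omega)\to AC(K)$ is onto.

Now let $\psi$ be an $AC(\sigma)$ calculus for $T$, with $\sigma(T)\subset K$ and $\sigma\subset\Omega$. If a smooth $G$ vanishes near $K$, then $(\lambda-T)^{-1}\psi(G)$ and $\psi(G/(\lambda-z))$ form an entire function vanishing at infinity. So $\psi(G)=0$. Hence $\psi(\tilde f)=\psi(F)$, and $\|\psi(p)\|\le\|\psi\|\,\|p\|_K$ for all real polynomials. This gives an $AC(K)$ calculus.

### Part 2

We use a classical fact about an $AC[a,b]$ calculus on a reflexive space [9, Chapter 17]. It maps a bounded, pointwise convergent sequence to a strongly convergent one, and the strong limit is $0$ if the pointwise limit is $0$.

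Let $D_n$ be the open disc with centre $(2^{-n},4^{-n})$ and radius $8^{-n}$. Let $C_n$ be the convex hull of $\bigcup_{j\ge n}D_j$. These sets shrink to $0$ inside ever thinner cones $0<y<C2^{-n}x$. So, for each $z$, any given line misses $z+C_n$ for large $n$.

Choose smooth probability densities $k_n$ compactly supported in $D_n$. Extend $f\in BV(\sigma')$ to the plane by Theorem B, and put $f_n(z)=\int f(z+a)k_n(a)\,da$. For large $n$, $f_n|_\sigma$ is independent of the extension and has norm at most $\|f\|_{\sigma'}$. Define $\Psi(f)$ as the weak operator limit of $\psi(f_n)$ along a fixed free ultrafilter. Then $\Psi$ is linear, has norm at most $\|\psi\|$, and agrees with $\psi$ on polynomials. We must show that it is multiplicative.

Let $f,g$ be real. Consider the functions $2((fg)_n-f_ng_n)$ and $(f_n-f_{n'})(g_n-g_{n''})$, where $n',n''\ge n$. Each is an average of products $uv$, where
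$$u=f(\cdot+a)-f(\cdot+a'),\qquad v=g(\cdot+b)-g(\cdot+b'),\qquad a,a',b,b'\in C_n.$$
It suffices to show that $\psi(c_n)\to0$ strongly for any sequence $c_n$ of these functions. Indeed, taking ultrafilter limits in $n'',n',n$, in that order, then gives $\Psi(f)\Psi(g)=\lim\psi(f_ng_n)=\Psi(fg)$.

Fix $\varepsilon>0$. Write $c_n=c_n'+w_n$, where $c_n'$ is the same average with $u$ and $v$ truncated at $\pm\varepsilon$. Both terms are smooth, because the kernels are. We have $\|c_n'\|_{\mathbb C}=O(\varepsilon)$, and $(w_n)$ is bounded in $BV(\mathbb C)$.

Let $\mu$ dominate $f$ and $g$, as in Lemma 2, on an arbitrarily large disc. Then $w_n(z)=0$ once $\mu\langle z+C_n\rangle\le\varepsilon$. So $w_n\to0$ pointwise. By Lemma 2(2) and compactness, there are also finitely many lines $\ell_i$ such that, for each $s>0$, $w_n$ eventually vanishes on $\sigma\setminus\bigcup_i\ell_i^s$.

Let $t_i$ be the signed distance to $\ell_i$, and let $p_i$ be the orthogonal projection onto $\ell_i$. With $\tilde\chi$ as in Section 3, the classical fact shows that $\psi(\tilde\chi(t_i/s))$ has a strong limit $E_i$ as $s\to0$. Since $\|t_i\tilde\chi(t_i/s)\|_\sigma=O(s)$, we have $\psi(t_i)E_i=0$.

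The function $w_n-w_n\circ p_i$ is a smooth multiple of $t_i$. Therefore
$$\psi(w_n)E_i=\psi(w_n\circ p_i)E_i\to0$$
strongly, again by the classical fact. Also, for each $s$, the product $\psi(w_n)\prod_i\bigl(I-\psi(\tilde\chi(t_i/s))\bigr)$ is eventually zero. So $\psi(w_n)\prod_i(I-E_i)\to0$ strongly.

Together these give $\psi(w_n)\to0$ strongly. Since $\varepsilon$ was arbitrary, $\psi(c_n)\to0$ strongly. ∎

## 6. A question about compact operators

Ashton and Doust [3] proved that if $T=A_1+iA_2$ is a compact $AC(\sigma)$ operator, split into commuting well-bounded parts, then $A_1+A_2$ is well-bounded. They asked whether this condition is sufficient. It is not, even in a stronger form.

**Proposition D.** *There are commuting compact operators $A_1,A_2$ on a reflexive space such that every real linear combination of them is well-bounded, but $A_1+iA_2$ is not an $AC(\sigma)$ operator for any $\sigma$.*

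*Proof.* For even $n$, let $X_n$ be the space of functions on the grid $\{1,\dots,n\}^2$ with norm
$$\|\xi\|=\sup\Bigl\{\frac1k\Bigl|\sum_{z\in P}\xi(z)\Bigr|:\ k\ge1,\ P\text{ an intersection of }k\text{ half-planes}\Bigr\}.$$
Multiplication by the indicator of a half-plane has norm at most $2$. So multiplication by $u\circ\pi$, for $\pi$ real linear, has norm at most $2\|u\|_{BV}$.

Tile the grid by horizontal dominoes, and give each the signs $(+,-)$ or $(-,+)$ independently at random. A convex set splits at most $2n$ dominoes. Intersections of $k$ half-planes cut out at most $(Cn^4)^k$ subsets of the grid. Hoeffding's inequality and a union bound therefore give a sign function $\xi_n$ with $\|\xi_n\|\le C\sqrt{n\log n}$. Since $\|\xi_n^2\|=n^2$, multiplication by $\xi_n$ has norm at least $cn^{3/2}/\sqrt{\log n}$.

Move the grids by similarities to disjoint sets converging to $0$. On the $\ell^2$-sum of the $X_n$, let $A_1$ and $A_2$ be multiplication by $x$ and $y$. They are compact, and their real linear combinations are well-bounded.

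By (1), there is a smooth $F_n$ with $\|F_n\|_{\mathbb C}=O(n)$ which equals the constant $\xi_n(\lambda)$ near each point $\lambda$ of the $n$th grid. Then $F_n-F_n(\lambda)$ is a smooth multiple of $z-\lambda$. So, for any calculus $\psi$ for $A_1+iA_2$, the operator $\psi(F_n)$ acts on $X_n$ as multiplication by $\xi_n$. This would give $n^{3/2}/\sqrt{\log n}=O(n)$, which is false. ∎

The space in Theorem A is built for the purpose. I do not know whether Problems 1 and 3 also have negative answers on Hilbert space or on $L^p$, $1<p<\infty$.
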